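\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{None}{Assumption (N1)}
\newtheorem*{Ntwo}{Assumption (N2)}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rd}{\mathrm d}

\title{Structural adaptive deconvolution of Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the density of a $d$-dimensional vector $X$ from $n$ copies of $X+\varepsilon$, where the error has a known law that is ordinary smooth of order $\lambda$. It is known that the curse of dimensionality can be avoided when $X$ splits into small independent blocks. We prove that conditional independence does just as well, although the noise destroys it. For positive $\beta$-H\"older Markov fields on the torus, with an unknown graph of bounded degree and interactions of order $r\ge2$, the minimax Kullback--Leibler risk is of order
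\[
d\Big\{n^{-\frac{2\beta}{2\beta+2r\lambda+r}}+\Big(\frac{\ln d}{n}\Big)^{\frac{\beta}{\beta+r\lambda}}\Big\},
\]
uniformly in $n$ and $d$. We also find the minimax rates for the interaction potentials in $\bL_2$ and in sup-norm and, for fixed $d$, for the density in every $\bL_p$. The exponents do not depend on the degree, and no weak dependence is assumed. Our estimators adapt to the graph, to the order of interaction and to anisotropic smoothness. The potentials are estimated by solving polynomially many convex programs. The main tool is that all marginals of a smooth Markov field have dominating mixed smoothness. On $\bR^d$ this gives the same exponents, up to logarithmic factors, without positivity.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent copies of a vector $X$ with $d$ coordinates and unknown density $f$. We observe only
\begin{equation}\label{model}
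Y_i=X_i+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where the errors are i.i.d., independent of the $X_i$, and have a known law $q$. Except in Section \ref{sec:euclid}, all vectors take values in $\bT^d$, where $\bT=\bR/2\pi\mathbb Z$ carries the Lebesgue measure of mass one. This is the circular deconvolution model \cite{Efr}, in which $f$ can be both smooth and bounded away from zero. The dimension may be much larger than $n$.

Suppose that in direction $j$ the density has smoothness $\beta_j$ and the characteristic function of the error decays like $|t_j|^{-\lambda_j}$. Comte and Lacour \cite{CL} showed that the $\bL_2$-rate on $\bR^d$ is $n^{-\tau/(2\tau+1)}$, where $\tau^{-1}=\sum_{j\le d}(2\lambda_j+1)/\beta_j$. Lepski and Willer \cite{LW1,LW2} treated general $\bL_p$-losses and inhomogeneous smoothness, up to logarithmic factors; see also Scricciolo \cite{Scr} for the $\bL_1$-loss. Every coordinate contributes to $\tau^{-1}$, so these rates are very slow unless $d$ is small. Building on Lepski \cite{Lep}, Rebelles \cite{Reb} proved that if $X$ consists of independent blocks, then only the worst block contributes, even when the blocks are unknown. He conjectured that the resulting rate is optimal.

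This gain disappears as soon as a chain of dependent coordinates connects the blocks. The usual weaker hypothesis is conditional independence: $X$ is a Markov field on a sparse graph. For direct observations it is well understood that the size of the cliques then replaces the dimension. See Stone \cite{Sto} for log-densities with prescribed interactions, Liu et al.\ \cite{Liu} for forests, and Vandermeulen, Tai and Aragam \cite{VTA} for general graphs.

In model (\ref{model}) there is a new obstacle: $Y$ is in general not Markov with respect to the graph of $X$. Results are available for hidden Markov chains (Lacour \cite{Lac}) and for Gaussian and Ising models \cite{LoW,GKK}. We know of no minimax theory for the deconvolution of a nonparametric field on a general graph, even for a known graph and fixed $d$. This paper provides one.

\paragraph{Minimax estimation.}
Write $\ln f=\mathrm{const}+\sum_Ig_I(x_I)$, where $g_I$ is the interaction potential of the set of coordinates $I$ (Section \ref{sec:structure}). We consider the risks
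\[
\cR_p=\bE_f\max_I\|\widehat g_I-g_I\|_p,\qquad \bE_f\|\widehat f-f\|_p,\qquad \cR_{\KL}=\bE_f\,\KL(f,\widehat f),
\]
where $\KL(f,f')=\int f\ln(f/f')$. A star will denote the minimax value over the class under study. Assume for the moment that $\beta_j=\beta$ and $\lambda_j=\lambda$ for all $j$, that the unknown graph has degree at most $D$, and that $g_I=0$ for $|I|>r$, where $r\geq 2$. Theorems \ref{th:lower}--\ref{th:kl} give
\begin{equation}\label{rates}
\begin{gathered}
\cR_2^*\asymp n^{-\frac{\beta}{2\beta+2r\lambda+r}}+\Big(\frac{\ln d}{n}\Big)^{\frac{\beta}{2\beta+2r\lambda}},\qquad
\cR_\infty^*\asymp\Big(\frac{\ln(nd)}{n}\Big)^{\frac{\beta}{2\beta+2r\lambda+r}},\\
\cR^*_{\KL}\asymp d\,(\cR_2^*)^2,
\end{gathered}
\end{equation}
for $\ln(nd)\le n$, with constants free of $n$ and $d$.

The lower bounds use only products of independent blocks of size $r$. So an arbitrary Markov field of bounded degree is no harder to deconvolve than such a product. On the square lattice, for instance, the exponent is that of a bivariate problem. The theory of \cite{Reb} sees one block of dimension $d$ there, and estimating a coordinate jointly with its neighbours as a generic smooth density is a five-dimensional problem.

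\paragraph{Method and related ideas.}
The starting point is Proposition \ref{prop:mixed}. The graph structure is lost when one passes to a marginal of $X$, but a linear consequence of it survives: the marginal has dominating mixed smoothness $\beta/r$. A linear property can be exploited through the noise, and without knowing the graph. Estimation under mixed smoothness costs logarithmic factors, as in Neumann \cite{Neu}. Lemma \ref{lem:log} shows that they disappear when one takes the logarithm and extracts a potential.

Several other ingredients are borrowed. Our preliminary estimator is the smallest element of a confidence set, in the spirit of Donoho \cite{Don}. Neighbourhoods are compared with their enlargements, as in Bresler, Mossel and Sly \cite{BMS}, and bandwidths are selected by the method of Goldenshluger and Lepski \cite{GL}. The Kullback--Leibler bound combines moment matching (Barron and Sheu \cite{BS}) with a strong convexity property of the kind used for spin systems in \cite{AAKS}. The two terms of $\cR_2^*$ are analogous to those of sparse additive regression \cite{RWY}.

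\paragraph{Organization of the paper.}
Section \ref{sec:assumptions} contains the assumptions and the lower bounds. The estimators are defined in Section \ref{sec:procedure} and their risks are bounded in Section \ref{sec:results}. The theorems are proved in Section \ref{sec:proofs}, and three auxiliary results in the Appendix.

\section{Assumptions on $f$ and $q$}\label{sec:assumptions}

We fix an integer $D\ge0$ and numbers $M,A\ge1$, $\lambda^*\ge1/2$ and $0<\beta_*\le1\le\beta^*$. The letters $c,C$ denote positive constants that depend only on these numbers and on the index $p$ of the loss. In particular they do not depend on $n$ or $d$. We put
\[
\bar D=3D+1,\qquad \ell=\ln(nd),
\]
and assume throughout that $n\ge4$ and $\ell\le n$. For $\Lambda\subset\{1,\dots,d\}$, $f_\Lambda$ is the density of $X_\Lambda=(X^{(j)})_{j\in\Lambda}$. The Fourier transform is $\cF u(t)=\int e^{i\langle t,x\rangle}u(x)\rd x$, and $\bN=\{0,1,\dots\}$.

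\subsection{Structural assumption on the target density}\label{sec:structure}

Let $E_j$ be integration over the variable $x_j$, and let $P_I=\prod_{j\in I}(1-E_j)\prod_{j\notin I}E_j$. The \emph{potentials} of a positive continuous density $f$ are
\[
g_I=P_I\ln f,\qquad \emptyset\ne I\subset\{1,\dots,d\}.
\]
The function $g_I$ depends only on $x_I$. The potentials are orthogonal in $\bL_2$, and they add up to $\ln f$ minus a constant. Join two coordinates by an edge if they both belong to some $I$ with $g_I\neq0$. By the Hammersley--Clifford theorem \cite{Lau}, the resulting graph $G_f$ is the smallest one with respect to which $X$ is Markov. We write $\partial j$ for the set of neighbours of $j$.

A \emph{pattern} is a family $\cH$ of nonempty sets of at most $D+1$ coordinates that contains all singletons and all nonempty subsets of its members. It lists the interactions that are allowed. Three examples are:
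\begin{itemize}
\item the subsets of the blocks of a partition, which is the structure studied in \cite{Reb};
\item the cliques of a graph;
\item the family $\cH_r$ of all sets of size at most $r$, which leaves the graph unspecified.
\end{itemize}

\subsection{Noise assumption for upper bounds}

Let $\varphi_\Lambda$ be the characteristic function of the subvector of $\varepsilon_1$ indexed by $\Lambda$.

\begin{None}
There are $\lambda_1,\dots,\lambda_d\in[1/2,\lambda^*]$ such that, whenever $|\Lambda|\le\bar D$,
\[
|\varphi_\Lambda(t)|\ge A^{-1}\prod_{j\in\Lambda}(1+t_j^2)^{-\lambda_j/2},\qquad t\in\mathbb Z^\Lambda .
\]
\end{None}

The coordinates of the error may be dependent. Wrapped Laplace errors, and wrapped Gamma errors of shape at least $1/2$, are examples when their coordinates are independent.

\subsection{Smoothness assumption on the target density}

\begin{definition}
Let $\lfloor b\rfloor$ be the largest integer strictly below $b$. A function $g$ of the variables $x_I$ belongs to the Nikolskii ball $N_p(\beta_I,M)$ if, for all $j\in I$, $0\le s\le\lfloor\beta_j\rfloor$ and $y\in\bR$,
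\[
\|\partial_j^sg\|_p\le M,\qquad
\big\|\partial_j^{\lfloor\beta_j\rfloor}g(\cdot+ye_j)-\partial_j^{\lfloor\beta_j\rfloor}g\big\|_p\le M|y|^{\beta_j-\lfloor\beta_j\rfloor}.
\]
For $p=\infty$ this is an anisotropic H\"older ball.
\end{definition}

\begin{definition}
For $\beta\in[\beta_*,\beta^*]^d$ and a pattern $\cH$, the class $\bF(\beta,\cH)$ consists of the positive continuous densities $f$ such that $G_f$ has degree at most $D$, $g_I\in N_\infty(\beta_I,M)$ for $I\in\cH$, and $g_I=0$ for $I\notin\cH$.
\end{definition}

The constant $M$ is arbitrary, so correlations need not decay. Nor do we require the nonzero potentials to be bounded away from zero.

Each coordinate belongs to at most $2^D$ sets $I$ with $g_I\ne0$. Separating the potentials that involve $\Lambda$ from the others, we get
\begin{equation}\label{mixture}
f_\Lambda(x_\Lambda)=\int\prod_{I\cap\Lambda\ne\emptyset}e^{g_I(x_I)}\,\mu(\rd x_{\Lambda^c})
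\end{equation}
for a positive measure $\mu$. The product lies between $e^{-2^DM|\Lambda|}$ and $e^{2^DM|\Lambda|}$. Since $\int f_\Lambda=1$, so does the mass of $\mu$. Hence
\begin{equation}\label{bounds}
B^{-1}\le f_\Lambda\le B\quad\text{for }|\Lambda|\le\bar D,\qquad B=\exp(2^{D+1}M\bar D).
\end{equation}

For $p\in[2,\infty]$ define
\begin{gather*}
\frac1\tau=\max_{I\in\cH}\sum_{j\in I}\frac{2\lambda_j+1}{\beta_j},\qquad
\frac1{\sigma_p}=\max_{I\in\cH}\sum_{j\in I}\frac{2\lambda_j+1-2/p}{\beta_j},\\
\delta_p=\delta_p(\beta,\cH)=n^{-\frac{\tau}{2\tau+1}}\vee\Big(\frac\ell n\Big)^{\frac{\sigma_p}{2\sigma_p+1}}.
\end{gather*}
We speak of the \emph{homogeneous case} when all $\beta_j$ are equal, all $\lambda_j$ are equal, and $\cH=\cH_r$ with $r\le d\wedge(D+1)$. Then $\delta_2$ and $\delta_\infty$ have the orders displayed in the first line of (\ref{rates}).

\subsection{Noise assumption for minimax lower bounds}

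\begin{Ntwo}
The coordinates of $\varepsilon_1$ are independent, and $|\varphi_{\{j\}}(t)|\le A(1+t^2)^{-\lambda_j/2}$ for all $j$ and all $t\in\mathbb Z$, where $\lambda_j\in[1/2,\lambda^*]$.
\end{Ntwo}

\begin{theorem}\label{th:lower}
Assume (N2) and $n\ge C$. The following bounds hold for the minimax risks over $\bF(\beta,\cH)$.

(i) For every $\beta$, $\cH$ and $p\in[1,\infty]$, both $\cR_p^*$ and the minimax $\bL_p$-risk for $f$ are at least $c\,n^{-\tau/(2\tau+1)}$. For $p=\infty$ they are at least $c(\ln n/n)^{\tau/(2\tau+1)}$.

(ii) In the homogeneous case, $\cR_2^*\ge c\delta_2$ and $\cR^*_\infty\ge c\delta_\infty$. If moreover $r\ge2$, then $\cR^*_{\KL}\ge c\,d\,\delta_2^2$, the infimum being over all density-valued estimators.
\end{theorem}

\section{Estimation procedure}\label{sec:procedure}

Fix $p\in[2,\infty]$. The construction in Sections \ref{sec:kernel} and \ref{sec:rule} uses $p$, $D$, $M$ and the law of the error. It uses neither $\beta$ nor $\cH$.

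\subsection{Kernel-type estimators}\label{sec:kernel}

Let $\chi:\bR\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $S_{j,s}$ be the Fourier multiplier $\chi(2^{-s}t_j)$. These operators are bounded on all $\bL_p$, uniformly in $s$. Their kernels are rescaled Schwartz functions whose moments of positive order vanish, so Taylor's formula gives Jackson's inequality
\begin{equation}\label{jackson}
\|g-S_{j,s}g\|_p\le C2^{-s\beta_j},\qquad g\in N_p(\beta_I,M),\quad j\in I .
\end{equation}

Put $\chi_0=\chi$ and $\chi_s=\chi(2^{-s}\cdot)-\chi(2^{1-s}\cdot)$ for $s\ge1$. For $k,L\in\bN^\Lambda$, let $\Delta_k$ be the multiplier $\chi_k(t)=\prod_{j\in\Lambda}\chi_{k_j}(t_j)$, and let
\[
S_L=\prod_{j\in\Lambda}S_{j,L_j}=\sum_{k\le L}\Delta_k .
\]
On the support of $\chi_k$ we have $|t_j|\le2^{k_j+1}$, and also $|t_j|\ge2^{k_j-1}$ if $k_j\ge1$. We write $|k|=\sum_jk_j$. A multi-index is extended by zeros when its index set is enlarged.

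\begin{proposition}[Mixed smoothness of marginals]\label{prop:mixed}
Let $f\in\bF(\beta,\cH)$, and let $a\in[0,\infty)^d$ satisfy $\sum_{j\in I}a_j/\beta_j\le1$ for every $I\in\cH$. Then
\[
\|\Delta_kf_\Lambda\|_\infty\le C\,2^{-\langle a,k\rangle}\qquad\text{for all }|\Lambda|\le\bar D\text{ and }k\in\bN^\Lambda .
\]
\end{proposition}

In the homogeneous case one can take $a_j=\beta/r$, whatever the size of $\Lambda$.

Define the kernel $K_{\Lambda,k}$ by $\cF K_{\Lambda,k}=\chi_k/\varphi_\Lambda$, and put
\[
\widehat b_{\Lambda,k}(x)=\frac1n\sum_{i=1}^nK_{\Lambda,k}(x-Y_{i,\Lambda})\quad\text{if }2^{|k|}\le n/\ell,
\qquad \widehat b_{\Lambda,k}=0\quad\text{otherwise}.
\]
In the first case, $\widehat b_{\Lambda,k}$ is an unbiased estimator of $\Delta_kf_\Lambda$. Its error will be compared with
\[
U_k=\gamma\,n^{-1/2}\,2^{\langle\lambda,k\rangle}\Big(2^{|k|/2}+2^{|k|(1/2-1/p)}\sqrt\ell\Big).
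\]

\begin{proposition}\label{prop:dev}
Assume (N1) and (\ref{bounds}). There is $\gamma$, depending only on $p,D,B,A,\lambda^*$, such that the event
\[
\Omega=\Big\{\|\widehat b_{\Lambda,k}-\Delta_kf_\Lambda\|_p\le U_k\ \text{ for all }|\Lambda|\le\bar D,\ k\in\bN^\Lambda\Big\}
\]
has probability at least $1-1/n$.
\end{proposition}

Both propositions are proved in the Appendix. From now on $\gamma$ is fixed in this way.

\paragraph{Estimators of the marginals.}
Among the real trigonometric polynomials $b$ with spectrum in the support of $\chi_k$ and with $\|b-\widehat b_{\Lambda,k}\|_p\le U_k$, let $\widetilde b_{\Lambda,k}$ be one of smallest sup-norm. Ties are broken by the $\bL_2$-norm. Put
\[
\widetilde f_\Lambda=\sum_k\widetilde b_{\Lambda,k}.
\]
This is a finite sum.

\paragraph{Family of estimators of a potential.}
Fix a bounded function $\rho:\bR\to\bR$ with two bounded derivatives that coincides with $\ln$ on $[B^{-1},B]$. For $I\subset\Lambda$, $|\Lambda|\le\bar D$ and $L\in\bN^I$, put
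\[
\widehat g_{I,\Lambda,L}=P_IS_L\,\rho(\widetilde f_\Lambda).
\]

\subsection{Selection rule}\label{sec:rule}

Fix $I$ with $1\le|I|\le D+1$. Below, $\Lambda$ and $\Lambda'$ range over the supersets of $I$ with at most $D$ additional elements. The multi-indices $L,L'\in\bN^I$ range over those with all coordinates at most $\log_2n$. For each $L$ we first select a neighbourhood:
\begin{equation}\label{rule1}
\widehat\Lambda(L)\in\arg\min_\Lambda\ \max_{\Lambda'}\big\|\widehat g_{I,\Lambda\cup\Lambda',L}-\widehat g_{I,\Lambda,L}\big\|_p,
\qquad \widehat g_{I,L}=\widehat g_{I,\widehat\Lambda(L),L}.
\end{equation}
We then select the bandwidth:
\begin{equation}\label{rule2}
Q(L)=\max_{L'}\Big[\|\widehat g_{I,L\wedge L'}-\widehat g_{I,L'}\|_p-2U_{L'}\Big]_+,\qquad
\widehat L\in\arg\min_L\{Q(L)+2U_L\}.
\end{equation}
The final estimator is $\widehat g_I=\widehat g_{I,\widehat L}$. For $|I|>D+1$ we set $\widehat g_I=0$.

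The procedure consists of $(d\ln n)^{O(D+1)}$ convex programs, each with $O(n)$ unknowns, and as many comparisons of functions of at most $\bar D$ variables. It does not enumerate graphs or partitions, and it computes no normalizing constant.

\subsection{An estimator of the joint law}\label{sec:joint}

Here $p=2$, and $\beta_*,\beta^*$ are also supposed known. Consider the triples $(\beta',\cH',f')$ with $f'\in\bF(\beta',\cH')$. To ensure measurability, keep only a fixed countable dense set of them, the densities being compared in sup-norm. Call a triple \emph{compatible} if
\[
\|\Delta_kf'_I-\widehat b_{I,k}\|_2\le2U_k\qquad\text{for all }|I|\le D+1,\ k\in\bN^I .
\]
Take the first compatible triple whose rate $\delta_2(\beta',\cH')$ is at most twice the infimum of the rates of compatible triples, and let $\widehat f^{\KL}$ be its density. If no triple is compatible, put $\widehat f^{\KL}\equiv1$. We make no claim that this estimator can be computed efficiently.

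\section{Main results}\label{sec:results}

\subsection{Adaptive minimax estimation under $\bL_p$-losses}

\begin{theorem}\label{th:local}
Assume (N1) and let $p\in[2,\infty]$. For every $\beta$, $\cH$ and $f\in\bF(\beta,\cH)$,
\[
\max_I\|\widehat g_I-g_I\|_p\le C\,\delta_p(\beta,\cH)
\]
with probability at least $1-1/n$, and also in expectation.
\end{theorem}

By Theorem \ref{th:lower}, under (N1) and (N2) this is the minimax rate in the homogeneous case for $p=2$ and $p=\infty$, in every dimension. For $p<\infty$ and any $\beta$ and $\cH$, it is the minimax rate whenever the first term of $\delta_p$ dominates, which holds if $\ln d$ is at most a small power of $n$. We do not claim that the second term is optimal for $2<p<\infty$.

The theorem also yields the graph. If all nonzero potentials have norm above $2C\delta_p$, then with probability at least $1-1/n$ they are exactly those with $\|\widehat g_I\|_p>C\delta_p$.

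For fixed $d$ we can take $D=d-1$, which removes the restriction on the degree.

\begin{corollary}\label{cor}
Let $d$ be fixed, $D=d-1$ and $p\in[1,\infty]$, and assume (N1) and (N2). As $n\to\infty$, the minimax $\bL_p$-risk for $f$ over $\bF(\beta,\cH)$ is of order
\[
n^{-\frac{\tau}{2\tau+1}}\quad\text{if }p<\infty,\qquad\qquad(\ln n/n)^{\frac{\tau}{2\tau+1}}\quad\text{if }p=\infty .
\]
It is attained, for all $\beta$ and $\cH$ simultaneously, by the density $\widehat f\propto\exp(\sum_I\widehat g_I)$ built with the index $p\vee2$.
\end{corollary}

For a partition, this is the rate of \cite{Reb}, and the corollary establishes the circular analogue of its conjectured optimality. For an arbitrary graph the same formula holds, with the worst clique in place of the worst block. Adaptation to the graph costs only a constant factor.

\subsection{Adaptive minimax estimation under Kullback--Leibler loss}

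Small errors in many potentials can add up coherently when correlations do not decay. Theorem \ref{th:local} therefore does not by itself give an optimal estimator of the joint law when $d$ is large. The estimator of Section \ref{sec:joint} does.

\begin{theorem}\label{th:kl}
Assume (N1). For every $\beta$, $\cH$ and $f\in\bF(\beta,\cH)$,
\[
\bE_f\big\{\KL(f,\widehat f^{\KL})+\KL(\widehat f^{\KL},f)\big\}\le C\,d\,\delta_2^2(\beta,\cH).
\]
\end{theorem}

Together with Theorem \ref{th:lower}, this completes the proof of (\ref{rates}). Two consequences in the homogeneous case with $r\geq2$ are worth stating. First, the joint law can be estimated consistently in Kullback--Leibler loss if and only if
\[
n\big/d^{\,1+r(2\lambda+1)/(2\beta)}\to\infty .
\]
Second, the term in $\ln d$ does not affect the rate unless $\ln d$ exceeds $n^{r/(2\beta+2r\lambda+r)}$ in order.

\subsection{The Euclidean case}\label{sec:euclid}

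Now let model (\ref{model}) be posed on $\bR^d$, with $d$ fixed and $D=d-1$. Suppose that
\begin{equation}\label{factor}
f(x)=\int\prod_{I\in\cH}F_I(x_I,\zeta)\,\pi(\rd\zeta),\qquad
F_I(\cdot,\zeta)\in N_\infty(\beta_I,M),\quad F_{\{j\}}(\cdot,\zeta)\in N_p(\beta_j,M),
\end{equation}
where $\pi$ is a probability measure. The factors may vanish, and the latent variable $\zeta$ is arbitrary. For $p=\infty$ this covers Markov fields and Bayesian networks with H\"older factors, as well as their mixtures.

Define $\widehat b_k=\widehat b_{\{1,\dots,d\},k}$ and $U_k$ as before, using Fourier integrals and $B=M^{2^d}$. Let
\[
\check f=\sum_k\widehat b_k\,\mathbf 1\{\|\widehat b_k\|_p>2U_k\},
\]
and replace it by zero if its $\bL_p$-norm exceeds $2B$.

\begin{theorem}\label{th:euclid}
Let $p\in[2,\infty]$, and assume that (N1) holds for all real $t$. For every $\beta$, $\cH$ and every density of the form (\ref{factor}),
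\[
\bE_f\|\check f-f\|_{\bL_p(\bR^d)}\le C\,\delta_p(\beta,\cH)\,(\ln n)^d .
\]
\end{theorem}

We do not know whether the logarithmic factor can be removed in this generality.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Quantities and technical lemmas}

Let $f\in\bF(\beta,\cH)$ and write $\delta=\delta_p$. Note that $\sqrt{\ell/n}\le\delta\le1$. We begin with three elementary bounds.

Apply Proposition \ref{prop:mixed} with $a_j=\tau(2\lambda_j+1)$, and then with $a_j=\sigma_p(2\lambda_j+1-2/p)$. Since $\min(W^{-2s},Wy)\le y^{2s/(2s+1)}$ for all $W,y,s>0$, each of the two terms of $U_k$ is dealt with by one of these choices, and
\begin{equation}\label{F1}
U_k\wedge\|\Delta_kf_\Lambda\|_\infty\le C\delta .
\end{equation}

Next, $U_{k+e_j}\ge\sqrt2\,U_k$. So for every fixed $\eta\in(0,1)$ and every $L\in\bN^\Lambda$ with $|\Lambda|\le\bar D$,
\begin{equation}\label{F2}
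\sum_{k\le L}U_k\wedge\delta\ \le\ \delta^{1-\eta}\sum_{k\le L}U_k^\eta\ \le\ C_\eta\,\delta^{1-\eta}U_L^\eta .
\end{equation}

Finally, for $I\in\cH$ and $z\in(0,1]$, let $L(z)\in\bN^I$ have coordinates $\lceil\beta_j^{-1}\log_2(1/z)\rceil$. Put $\kappa=(D+1)(\lambda^*+1/2)/\beta_*$, so that $\kappa\ge1$ and $\sigma_p^{-1}\le\tau^{-1}\le2\kappa$. By the definition of $\delta$, we have $n^{-1/2}\le\delta^{1+1/(2\tau)}$ and $(\ell/n)^{1/2}\le\delta^{1+1/(2\sigma_p)}$. Together with (\ref{jackson}) this gives
\begin{equation}\label{F3}
U_{L(z)}\le C\delta\,(1\vee\delta/z)^\kappa,\qquad\|g_I-S_{L(z)}g_I\|_\infty\le Cz .
\end{equation}

The error of $\widetilde f_\Lambda$ may contain a power of $\ln n$ blocks of size $\delta$. The next lemma shows that these blocks do not accumulate once the logarithm of $\widetilde f_\Lambda$ is restricted to a box of frequencies.

\begin{lemma}\label{lem:log}
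There is $\eta\in(0,1)$, depending only on $D,\lambda^*,\beta_*$, such that on $\Omega$
\[
\big\|S_L\{\rho(\widetilde f_\Lambda)-\ln f_\Lambda\}\big\|_p\le C\,\delta^{1-\eta}U_L^\eta\qquad\text{for all }|\Lambda|\le\bar D,\ L\in\bN^\Lambda .
\]
\end{lemma}

\begin{proof}
On $\Omega$, the function $\Delta_kf_\Lambda$ is feasible for the program that defines $\widetilde b_{\Lambda,k}$. Thus $\|\widetilde b_{\Lambda,k}\|_\infty\le\|\Delta_kf_\Lambda\|_\infty$. By (\ref{F1}), the error $u_k=\widetilde b_{\Lambda,k}-\Delta_kf_\Lambda$ satisfies
\[
\|u_k\|_p\le C(U_k\wedge\delta).
\]

Proposition \ref{prop:mixed} with $a=\beta_je_j$ shows that $\widetilde b_{\Lambda,k}$ and $\Delta_kf_\Lambda$ are bounded by $C2^{-\beta_*\max_jk_j}$. By Bernstein's inequality for trigonometric polynomials, $\widetilde f_\Lambda$ and $f_\Lambda$ therefore have H\"older norm of order $\alpha=\beta_*/2$ at most $C$. The same is then true of
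\[
w=\int_0^1\rho'\big(f_\Lambda+s(\widetilde f_\Lambda-f_\Lambda)\big)\,\rd s .
\]
By (\ref{bounds}) we have $\ln f_\Lambda=\rho(f_\Lambda)$. Hence $\rho(\widetilde f_\Lambda)-\ln f_\Lambda=\sum_kwu_k$, and the series converges uniformly.

Fix $k$, and let $v=\max_j(k_j-L_j)_+$. We claim that
\[
\|S_L(wu_k)\|_p\le C2^{-\alpha v}\|u_k\|_p .
\]
This is clear for $v\le3$. For $v\geq4$, let $j$ attain the maximum. The spectrum of $u_k\cdot S_{j,k_j-3}w$ lies in the set where
\[
|t_j|\ge2^{k_j-1}-2^{k_j-2}\ge2^{L_j+2},
\]
so $S_L$ annihilates this product. We may therefore replace $w$ by $w-S_{j,k_j-3}w$, whose sup-norm is at most $C2^{-\alpha k_j}\le C2^{-\alpha v}$. This proves the claim.

Summing over $k$ and using (\ref{F2}), we get
\[
\Big\|S_L\sum_kwu_k\Big\|_p\le C\sum_{v\ge0}2^{-\alpha v}\sum_{k\le L+v\mathbf 1}U_k\wedge\delta
\le C\delta^{1-\eta}\sum_{v\ge0}2^{-\alpha v}U_{L+v\mathbf 1}^\eta .
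\]
Since $U_{L+v\mathbf 1}\le2^{v\bar D(\lambda^*+1/2)}U_L$, it suffices to take $\eta=\alpha/\{\bar D(2\lambda^*+1)\}$.
\end{proof}

The second lemma is proved in the Appendix.

\begin{lemma}\label{lem:convex}
Let $f$ and $f'$ have graphs of degree at most $D$ and potentials $g_I$, $g_I'$ bounded by $M$. Put $H^2=\sum_I\|g_I-g_I'\|_2^2$. Then
\[
\KL(f,f')+\KL(f',f)\ge cH^2,\qquad\int\sqrt{ff'}\le e^{-cH^2}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{th:local} and Corollary \ref{cor}}

We work on $\Omega$ and fix $I$ with $|I|\le D+1$.

\paragraph{1) The neighbourhood.}
Choose $j\in I$ and let $\Lambda^*=I\cup\partial j$. If $\Lambda\supset\Lambda^*$, then $\ln f_\Lambda-\sum_{J\ni j}g_J$ does not depend on $x_j$, by (\ref{mixture}). Hence $P_I\ln f_\Lambda=g_I$.

The operator $P_I$ has norm at most $2^{D+1}$ on $\bL_p$ and commutes with $S_L$. By Lemma \ref{lem:log}, there is a number $e_L=C\delta^{1-\eta}U_L^\eta$ such that
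\[
\|\widehat g_{I,\Lambda,L}-S_Lg_I\|_p\le e_L\qquad\text{whenever }\Lambda\supset\Lambda^*,\ |\Lambda|\le\bar D .
\]
So the criterion in (\ref{rule1}) is at most $2e_L$ at $\Lambda^*$, and therefore also at $\widehat\Lambda(L)$. Taking $\Lambda'=\Lambda^*$ in the criterion at $\widehat\Lambda(L)$, we obtain
\begin{equation}\label{step1}
\|\widehat g_{I,L}-S_Lg_I\|_p\le3e_L\le U_L+C\delta ,
\end{equation}
where the last step is Young's inequality.

\paragraph{2) The bandwidth.}
If $I\in\cH$, let $L=L(\delta)$. This is an allowed value: $\tau\le\beta_j/2$ gives $L_j\le1+\frac12\log_2n\le\log_2n$. If $I\notin\cH$, then $g_I=0$ and we let $L=0$. In both cases $U_L\le C\delta$ and $\|S_Lg_I-g_I\|_p\le C\delta$, by (\ref{F3}) in the first case and by $U_0\le2\gamma\sqrt{\ell/n}$ in the second.

The operators $S_{L\wedge L'}$ and $S_{L'}$ differ only in the coordinates where $L'_j>L_j$. Changing these coordinates one at a time and using (\ref{jackson}), we get
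\[
\|S_{L\wedge L'}g_I-S_{L'}g_I\|_p\le C\delta\qquad\text{for all }L' .
\]
Since $U_{L\wedge L'}\le U_{L'}$, it follows from (\ref{step1}) that $Q(L)\le C\delta$. By (\ref{rule2}),
\begin{align*}
\|\widehat g_{I,\widehat L}-\widehat g_{I,L}\|_p
&\le\|\widehat g_{I,\widehat L}-\widehat g_{I,L\wedge\widehat L}\|_p+\|\widehat g_{I,L\wedge\widehat L}-\widehat g_{I,L}\|_p\\
&\le Q(L)+2U_{\widehat L}+Q(\widehat L)+2U_L\ \le\ 2\{Q(L)+2U_L\}\ \le\ C\delta .
\end{align*}
Another application of (\ref{step1}) gives $\|\widehat g_I-g_I\|_p\le C\delta$.

\paragraph{3) Conclusion.}
Since $\rho$ is bounded, $\|\widehat g_I\|_\infty\le C$ always. The complement of $\Omega$ thus contributes at most $C/n\le C\delta$ to the risk. This proves Theorem \ref{th:local}.

For Corollary \ref{cor}, note that $g\mapsto e^g/\int e^g$ is Lipschitz in $\bL_p$ on uniformly bounded sets. Also, $\sigma_p>\tau$ for $p<\infty$, so the first term of $\delta_p$ dominates for fixed $d$ and large $n$. For $p<2$ we use $\|\cdot\|_p\le\|\cdot\|_2$. The lower bounds are those of Theorem \ref{th:lower}(i). \qed

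\subsection{Proof of Theorem \ref{th:kl}}

Let $p=2$. Outside $\Omega$ the loss is at most $Cd$, and $d/n\le d\delta^2$. So we may work on $\Omega$.

There, all triples close enough to $(\beta,\cH,f)$ are compatible. The selected triple $(\beta',\cH',f')$ thus satisfies $\delta_2(\beta',\cH')\le2\delta$. Let $g_I'$ be the potentials of $f'$, and put $h_I=g_I-g_I'$. Then
\begin{equation}\label{sym}
\mathcal J:=\KL(f,f')+\KL(f',f)=\int(f-f')(\ln f-\ln f')=\sum_I\langle f_I-f'_I,\,h_I\rangle ,
\end{equation}
and at most $2^{D+1}d$ terms of this sum are nonzero.

Fix one such $I$ and put $u=f_I-f_I'$. We have $\|\Delta_ku\|_2\le3U_k$. Applying (\ref{F1}) to both $f$ and $f'$, we get $\|\Delta_ku\|_2\le C(U_k\wedge\delta)$. Let $\Pi_L$ be the orthogonal projection onto the frequencies with $|t_j|\le2^{L_j}$ for all $j\in I$. By (\ref{F2}) with $\eta=1/(2\kappa)$,
\begin{equation}\label{proj}
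\|\Pi_Lu\|_2\le\|S_Lu\|_2\le C\delta\,(U_L/\delta)^{1/(2\kappa)} .
\end{equation}

Let $g$ be either $g_I$ or $g_I'$, and suppose that $g\ne0$, so that $I$ belongs to the corresponding pattern. For $v\in\bN$ let $L^v=L(2^{-v}\delta)$, computed with the corresponding smoothness vector. By (\ref{jackson}), (\ref{F3}) and (\ref{proj}),
\[
\|g-\Pi_{L^v}g\|_2\le C2^{-v}\delta,\qquad\|\Pi_{L^v}u\|_2\le C2^{v/2}\delta .
\]
Writing $g^0=\Pi_{L^0}g$, we deduce
\[
|\langle u,g-g^0\rangle|\le\sum_{v\ge0}\|\Pi_{L^{v+1}}u\|_2\,\|(\Pi_{L^{v+1}}-\Pi_{L^v})g\|_2\le C\delta^2 .
\]
If $g=0$, put $g^0=0$.

The function $h^0=(g_I)^0-(g_I')^0$ satisfies $\|h^0\|_2\le\|h_I\|_2+C\delta$. Its spectrum lies in the union of at most two boxes, and on each of them the projection of $u$ has norm at most $C\delta$. Therefore
\[
|\langle u,h_I\rangle|\le|\langle u,h^0\rangle|+C\delta^2\le C\delta\|h_I\|_2+C\delta^2 .
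\]
Insert this in (\ref{sym}). The Cauchy--Schwarz inequality and Lemma \ref{lem:convex} give
\[
\mathcal J\le C\delta\sqrt d\,H+Cd\delta^2\le C\delta\sqrt{d\,\mathcal J}+Cd\delta^2 ,
\]
and so $\mathcal J\le Cd\delta^2$. \qed

\subsection{Proof of Theorem \ref{th:euclid}}

We have $f\le B$, and hence $\|f\|_p\le B$. The proof of Proposition \ref{prop:dev} uses only the upper bound in (\ref{bounds}) and applies on $\bR^d$ as written.

In the proof of Proposition \ref{prop:mixed}, measure the pieces of the factors $F_{\{j\}}$ in $\bL_p(\bR)$ and the other pieces in sup-norm. By Fubini's theorem, each product of pieces then has $\bL_p(\bR^d)$-norm at most $C2^{-\sum_Is_I}$. Integrating over $\zeta$, we obtain Proposition \ref{prop:mixed} and (\ref{F1}) with $\|\Delta_kf\|_p$ in place of the sup-norm.

On $\Omega$, a block that is kept has $\|\Delta_kf\|_p>U_k$, and a block that is discarded has $\|\Delta_kf\|_p\le3U_k$. In both cases its error is at most
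\[
3\big(U_k\wedge\|\Delta_kf\|_p\big)\le C\big(\delta\wedge2^{-\beta_*\max_jk_j}\big).
\]
The sum over $k\in\bN^d$ is at most $C\delta(\ln n)^d$. The final truncation does not increase the error, and it bounds the error by $3B$ outside $\Omega$. \qed

\subsection{Proof of Theorem \ref{th:lower}}

\paragraph{1) Fano's inequality.}
Let $\theta$ be uniform on a finite set $\Theta$ of densities. Let $\bP_\theta$ be the corresponding law of the sample, and $\bP_0$ its law when $f\equiv1$. If a data-dependent list has at most $K<|\Theta|$ elements, then
\[
\bP(\theta\in\text{list})\le\frac{\max_\theta\KL(\bP_\theta,\bP_0)+\ln2}{\ln(|\Theta|/K)} .
\]
This follows by data processing, because the probability would be at most $K/|\Theta|$ if the data were independent of $\theta$. In particular, the list misses $\theta$ with probability at least $1/2$ when
\begin{equation}\label{fano}
\ln|\Theta|\ge8,\qquad K\le|\Theta|^{1/2},\qquad\max_\theta\KL(\bP_\theta,\bP_0)\le\tfrac18\ln|\Theta| .
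\end{equation}
For a metric loss we take $K=1$. The risk is then at least a constant times the smallest distance between two elements of $\Theta$.

\paragraph{2) One block.}
Let $I\in\cH$ attain the maximum in the definition of $\tau$. Fix an integer $s\ge\lambda^*$ and a smooth function $\Psi$ supported in $(0,2\pi)$ such that $\psi=\Psi^{(s)}$ has sup-norm one. For $z\in(0,1]$ put
\[
T_j=\lceil z^{-1/\beta_j}\rceil,\qquad N=\prod_{j\in I}T_j .
\]
For $\omega\in\{0,1\}^N$, indexed by $\nu\in\prod_{j\in I}\{0,\dots,T_j-1\}$, define
\[
h_\omega(x_I)=\sum_\nu\omega_\nu\prod_{j\in I}\psi(T_jx_j-2\pi\nu_j),\qquad F_\omega=1+c_0z\,h_\omega ,
\]
where $c_0$ is a small constant. The bumps have disjoint supports, and $h_\omega$ has mean zero in each variable. So $F_\omega$ is a density.

The derivatives of $\ln F_\omega$ in $x_j$ of order $i\le\beta^*+1$ are bounded by $Cc_0zT_j^i$. Hence $\ln F_\omega$ and all its potentials lie in H\"older balls of smoothness $\beta$ and radius $Cc_0$. For small $c_0$, any product of such densities over disjoint sets of $\cH$ belongs to $\bF(\beta,\cH)$.

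\emph{Separation.} We have
\[
\big|\ln F_\omega-\ln F_{\omega'}-c_0z(h_\omega-h_{\omega'})\big|\le2c_0^2z^2|h_\omega-h_{\omega'}|
\]
and $P_Ih_\omega=h_\omega$. Let $|\omega-\omega'|$ be the Hamming distance. For small $c_0$ and $\omega\ne\omega'$,
\begin{equation}\label{sep}
\|P_I(\ln F_\omega-\ln F_{\omega'})\|_p\ge\tfrac12\|F_\omega-F_{\omega'}\|_p\ge c\,c_0z\,\big(|\omega-\omega'|/N\big)^{1/p}.
\end{equation}

\emph{Information.} For $J\subset I$, let $h^J_\omega$ be obtained from $h_\omega$ by replacing $\psi$ with $\Psi$ in the coordinates of $J$. The spectrum of $h_\omega$ avoids the hyperplanes $t_j=0$, and off these hyperplanes
\[
|\cF h_\omega^J(t)|=|\cF h_\omega(t)|\prod_{j\in J}(T_j/|t_j|)^s,\qquad
(1+t_j^2)^{-\lambda_j/2}\le T_j^{-\lambda_j}\big\{1\vee(T_j/|t_j|)^s\big\}.
\]
Let $q_I$ be the law of the errors in the coordinates of $I$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence, and using (N2) and Parseval's identity, we get
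\begin{equation}\label{info}
\KL(q_I\star F_\omega,1)\le Cc_0^2z^2\prod_{j\in I}T_j^{-2\lambda_j}\sum_{J\subset I}\|h^J_\omega\|_2^2
\le Cc_0^2z^2\frac{|\omega|}{N}\prod_{j\in I}T_j^{-2\lambda_j}.
\end{equation}
The right-hand side is at most $Cc_0^2z^{2+1/\tau}|\omega|$. In the homogeneous case it is also at most $Cc_0^2z^{2+1/\sigma_2}$. By (N2), these divergences add up over disjoint blocks.

\paragraph{3) Norm losses.}
In the homogeneous case, fix $m=\lfloor d/r\rfloor$ disjoint sets of size $r$. For part (i), let $m=1$ and use the set $I$. In each of the following families only one set is perturbed, and all other coordinates are uniform.

(a) Let $z=n^{-\tau/(2\tau+1)}$, so that $N\ge n^c$. By the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Tsy}, there are at least $2^{N/8}$ vectors $\omega$ at mutual distance at least $N/8$. Use them on one fixed set. By (\ref{info}), $\KL(\bP_\theta,\bP_0)\le Cc_0^2N$.

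(b) Let $z=(\ln(nm)/n)^{\tau/(2\tau+1)}$. Use a single bump, at any of the $N$ positions in any of the $m$ sets. Then $\KL(\bP_\theta,\bP_0)\le Cc_0^2\ln(nm)$. For $n\ge C$,
\[
\ln|\Theta|=\ln m+\ln N\ge\ln m+c\ln\big(n/\ln(nm)\big)\ge c\ln(nm).
\]

(c) In the homogeneous case with $m\ge C$, let $z=(\ln m/n)^{\sigma_2/(2\sigma_2+1)}$. Use $\omega\equiv1$ on any one of the $m$ sets. Then $|\Theta|=m$ and $\KL(\bP_\theta,\bP_0)\le Cc_0^2\ln m$.

In each case (\ref{fano}) holds for small $c_0$. By (\ref{sep}), the hypotheses are $cz$-separated: in every $\bL_p$ in (a), in sup-norm in (b), and in $\bL_2$ in (c). Families (a) and (b) give part (i), and (b) gives $\cR^*_\infty\ge c\delta_\infty$. Since $\sigma_2>\tau$, the rate $\delta_2$ has the order of the larger of the values of $z$ in (a) and (c), and of the value in (a) when $m$ is bounded. Hence $\cR_2^*\ge c\delta_2$.

\paragraph{4) Kullback--Leibler loss.}
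Now all $m$ blocks are perturbed. We use two families.

(d) Take $z$ as in (a). On the $m$ fixed sets, use at least $2^{mN/8}$ vectors of $\{0,1\}^{mN}$ at mutual distance at least $mN/8$. Then $\KL(\bP_\theta,\bP_0)\le Cc_0^2mN$.

(e) For $m\ge C$, take $z$ as in (c) and $\omega\equiv1$ on every block. Given a permutation $\pi$ of $\{1,\dots,m\}$, form the $i$th block from the first $r-1$ elements of the $i$th set and the last element of the $\pi(i)$th set. At most $m!/\lceil m/2\rceil!$ permutations lie within Hamming distance $m/2$ of a given one. So we can choose at least $\lceil m/2\rceil!$ permutations at mutual distance at least $m/2$. Then $\ln|\Theta|\ge\frac14m\ln m$ and $\KL(\bP_\theta,\bP_0)\le Cc_0^2m\ln m$.

Fix $c_0$ so small that the last condition of (\ref{fano}) holds for both families. By (\ref{sep}), two distinct members of either family satisfy $H^2\ge c\,mz^2$. In (e) this uses $r\ge2$: at least $m/2$ blocks of one density are not blocks of the other, so they carry no potential under it. By Lemma \ref{lem:convex},
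\[
\int\sqrt{\theta\theta'}\le e^{-2y}\quad\text{for }\theta\neq\theta',\qquad\text{where }y=c\,mz^2\le m .
\]

Given any estimator $\widehat f$, consider the list of all $\theta$ with $\KL(\theta,\widehat f)\le y$. Suppose it has $K\geq1$ elements. By Jensen's inequality, each of them satisfies $\langle\theta^{1/2},\widehat f^{1/2}\rangle^2\ge e^{-y}$. The sum of these squares is at most the largest eigenvalue of the Gram matrix of the listed functions $\theta^{1/2}$. Hence
\[
Ke^{-y}\le1+(K-1)e^{-2y},\qquad\text{that is,}\qquad K\le1+e^y .
\]
Since $y\le m$, this is at most $|\Theta|^{1/2}$ once $N\geq C$ in (d) or $m\geq C$ in (e). So (\ref{fano}) holds and the maximal risk is at least $y/2\ge c\,dz^2$. Taking the better of the two families gives $\cR_{\KL}^*\ge c\,d\,\delta_2^2$. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:mixed}}

By (\ref{mixture}), it suffices to bound $\Delta_k\prod_IF_I$ uniformly in $x_{\Lambda^c}$, where $F_I=e^{g_I}$ is viewed as a function of $x_{I\cap\Lambda}$. The product runs over the singletons of $\Lambda$ and the sets $I$ that meet $\Lambda$ and have $g_I\neq0$. It has $R\le2^D\bar D$ factors, all indexed by members of $\cH$. By the chain rule, each $F_I$ lies in a H\"older ball of smoothness $\beta_{I\cap\Lambda}$ and radius $C$.

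Let $S^{(s)}=\prod_{j\in I\cap\Lambda}S_{j,s/\beta_j}$. Define $F_{I,0}=S^{(0)}F_I$ and $F_{I,s}=(S^{(s)}-S^{(s-1)})F_I$ for $s\ge1$. By (\ref{jackson}),
\[
F_I=\sum_{s\ge0}F_{I,s},\qquad\|F_{I,s}\|_\infty\le C2^{-s},
\]
and $F_{I,s}$ has spectrum in $\{|t_j|\le2^{1+s/\beta_j},\ j\in I\cap\Lambda\}$.

Expand the product. The term $\prod_IF_{I,s_I}$ has sup-norm at most $C2^{-\sum_Is_I}$. Its spectrum satisfies $|t_j|\le2R\max_{I\ni j}2^{s_I/\beta_j}$ for each $j\in\Lambda$. Put $k_0=2+\log_2R$. The term is annihilated by $\Delta_k$ unless one can assign to each $j\in\Lambda$ a factor $I(j)\ni j$ with
\[
s_{I(j)}\ge\beta_j(k_j-k_0)_+ .
\]

There are at most $R^{\bar D}$ assignments. Fix one, and let
\[
m_I=\max\{\beta_j(k_j-k_0)_+:\ I(j)=I\},
\]
with $m_I=0$ if no coordinate is assigned to $I$. The terms that admit this assignment contribute at most
\[
C\prod_I\sum_{s\ge m_I}2^{-s}\le C2^{-\sum_Im_I}.
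\]
By the hypothesis on $a$,
\[
\sum_Im_I\ \ge\ \sum_Im_I\sum_{j:\,I(j)=I}\frac{a_j}{\beta_j}\ \ge\ \sum_{j\in\Lambda}a_j(k_j-k_0)\ \ge\ \langle a,k\rangle-k_0\bar D\beta^* ,
\]
where we used $a_j\le\beta_j$. Summing over the assignments proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:dev}}

Fix $\Lambda$ and $k$, and write $V=2^{|k|}$, $W=2^{\langle\lambda,k\rangle}$, $K=K_{\Lambda,k}$ and $\xi=\widehat b_{\Lambda,k}-\Delta_kf_\Lambda$. Here the constants do not depend on $\beta_*$ or $\beta^*$.

If $V>n/\ell$, then $U_k\ge\gamma\sqrt{V\ell/n}\ge\gamma$, because $\lambda_j\ge1/2$. Also $\|\xi\|_p=\|\Delta_kf_\Lambda\|_p\le CB$. The required inequality then holds surely for large $\gamma$. So assume $V\ell\le n$.

By (N1), $|\cF K|\le CW$, and $\cF K$ is supported on a set of measure at most $CV$. The Hausdorff--Young inequality gives $\|K\|_m\le CWV^{1-1/m}$ for all $m\ge2$. The density $f^Y$ of $Y_{1,\Lambda}$ is bounded by $B$, so $\|K^2\star f^Y\|_{m/2}\le CW^2V$.

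We use Rosenthal's inequality in the following form \cite{Pin}. For independent centred variables $Z_i$ and $m\geq2$, with an absolute constant,
\[
\Big(\bE\Big|\sum_iZ_i\Big|^m\Big)^{1/m}\le C\sqrt m\Big(\sum_i\bE Z_i^2\Big)^{1/2}+Cm\Big(\sum_i\bE|Z_i|^m\Big)^{1/m}.
\]
Applying it at each point and integrating, we obtain
\begin{equation}\label{ros}
\big(\bE\|\xi\|_m^m\big)^{1/m}\le CW\big\{\sqrt{mV/n}+m(V/n)^{1-1/m}\big\}.
\end{equation}
Put $x=(\bar D+1)\ell$.

\paragraph{1) Case $p<\infty$.}
By (\ref{ros}), $\bE\|\xi\|_p\le CW\sqrt{V/n}$. Let $\|u\|_{p'}\le1$, where $p'$ is conjugate to $p$. By Parseval's identity and the inequalities of H\"older and Hausdorff--Young,
\[
\Var\int u(y)K(y-Y_{1,\Lambda})\,\rd y\le CB\,\|\cF K\|_{2p/(p-2)}^2\|\cF u\|_p^2\le CW^2V^{1-2/p}=:v^2 .
\]
Bousquet's inequality \cite{Bou}, applied to the supremum over such $u$, shows that with probability at least $1-e^{-x}$,
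\[
\|\xi\|_p\le2\bE\|\xi\|_p+v\sqrt{2x/n}+Cx\|K\|_p/n .
\]
Since $V\ell\le n$, the last term is at most $CWV^{1/2-1/p}\sqrt{\ell/n}$. So the right-hand side is at most $U_k$ for large $\gamma$.

\paragraph{2) Case $p=\infty$.}
Take $m=x$ in (\ref{ros}), and note that $n^{1/m}\le e$. By Markov's inequality, $\|\xi\|_m\le CW\sqrt{V\ell/n}$ with probability at least $1-e^{-x}$. Since $\xi=S_{k+\mathbf 1}\xi$, Young's inequality gives $\|\xi\|_\infty\le CV^{1/m}\|\xi\|_m\le C\|\xi\|_m$. Again $\|\xi\|_\infty\le U_k$ for large $\gamma$.

\medskip
There are at most $(nd)^{\bar D}$ pairs $(\Lambda,k)$ with $V\ell\le n$. A union bound gives $\bP(\Omega^c)\le e^{-\ell}\le1/n$. \qed

\subsection{Proof of Lemma \ref{lem:convex}}

Put $h_I=g_I'-g_I$, $h=\sum_Ih_I$ and $\Phi(s)=\ln\int fe^{sh}$. Then
\[
\KL(f,f')+\KL(f',f)=\Phi'(1)-\Phi'(0),\qquad
-\ln\int\sqrt{ff'}=\frac{\Phi(0)+\Phi(1)}2-\Phi\Big(\frac12\Big).
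\]
It is therefore enough to show that $\Phi''(s)\ge cH^2$ for $s\in[0,1]$.

Let $X$ have density proportional to $fe^{sh}$, so that $\Phi''(s)=\Var\,h(X)$. The potentials of this density are bounded by $M$. It is Markov with respect to $G=G_f\cup G_{f'}$, which has degree at most $2D$. Colour $G$ properly with $2D+1$ colours, and let $\mathcal S$ be a colour class.

Given the coordinates outside $\mathcal S$, those in $\mathcal S$ are independent. Each $I$ with $h_I\ne0$ contains at most one of them. With $h^{(j)}=\sum_{I\ni j}h_I$, it follows that
\[
\Var\,h(X)\ \ge\ \bE\,\Var\big(h(X)\mid X_{\mathcal S^c}\big)=\sum_{j\in\mathcal S}\bE\,\Var\big(h^{(j)}(X)\mid X_{\partial j}\big),
\]
where $\partial j$ is taken in $G$. As in (\ref{bounds}), the joint density of coordinate $j$ and its neighbours is at least $c$. Since $E_jh^{(j)}=0$, the $j$th term is at least
\[
c\inf_u\int\big(h^{(j)}(x)-u(x_{\partial j})\big)^2\rd x=c\|h^{(j)}\|_2^2=c\sum_{I\ni j}\|h_I\|_2^2 .
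\]
Summing over the colour classes gives $(2D+1)\Phi''(s)\ge cH^2$. \qed

\end{document}
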